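# Coherent bremsstrahlung beyond the dipole approximation and its spectrum at the BEPC collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard spectrum of coherent bremsstrahlung (CBS) assumes that the beam-beam deflection is much smaller than the radiation angle. This fails at BEPC, where their ratio is set by $\eta=0.608$. We prove that, for any $\eta$, any longitudinal bunch profile and any beam offset, the standard spectrum minus the exact classical one is a positive-definite function of the photon energy. The largest error of the standard formula over the whole spectrum therefore equals its error in the soft limit, which is known in closed form. For flat bunches with the BEPC parameters it is 12–15% of the standard soft rate. In the visible range a constant subtraction reduces it below 1%.

For Gaussian bunches we also prove that the hard tail is exponential, rather than Gaussian, at every $\eta>0$, and we give a formula for the bunch length that is exact in $\eta$. At BEPC the standard theory would underestimate this length by 26%.

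## 1. Dipole and non-dipole radiation at colliders

An electron crossing a positron bunch head-on at the transverse position $\boldsymbol\varrho$ receives a transverse momentum $2m_ec\,\xi$, where

$$
\xi=r_e\left|\int n_p(\boldsymbol\varrho')\,\frac{\boldsymbol\varrho-\boldsymbol\varrho'}{|\boldsymbol\varrho-\boldsymbol\varrho'|^2}\,d^2\varrho'\right|
\sim\eta=\frac{r_eN_p}{\sigma_x+\sigma_y}. \tag{1}
$$

Here $n_p$ is the transverse positron density and $r_e$ is the classical electron radius. The bunch populations are $N_e,N_p$, and the positron bunch sizes are $\sigma_x,\sigma_y,\sigma_z$. We measure the photon energy by $x=E_\gamma/E_c$, with $E_c=4\gamma_e^2\hbar c/\sigma_z$, and write $\langle\dots\rangle$ for the average over the electrons.

For $\eta\ll1$ the **dipole approximation** applies. The number of photons per collision is then

$$
dN_\gamma=N_0\,\Phi(x)\,\frac{dE_\gamma}{E_\gamma},\qquad N_0=\frac{8\alpha}{3\pi}N_e\langle\xi^2\rangle, \tag{2}
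$$

$$
\Phi(x)=\frac32\int_1^\infty f(D)\,|\tilde\lambda(xD)|^2\,dD,\qquad f(D)=\frac1{D^2}-\frac2{D^3}+\frac2{D^4}. \tag{3}
$$

The function $\tilde\lambda$ is the longitudinal form factor of the bunch. For a Gaussian bunch $|\tilde\lambda(k)|^2=e^{-k^2}$.

Ding and Serbo [1] applied (2) to BEPC, with

$$
N_e=N_p=2\cdot10^{11},\quad E_e=2\ \text{GeV},\quad \sigma_x=890\ \mu\text{m},\quad \sigma_y=37\ \mu\text{m},\quad \sigma_z=5\ \text{cm}. \tag{4}
$$

These values give $E_c\approx240$ eV and $\eta=0.608$. The authors therefore regarded their result as an estimate, while suggesting that $\eta\ll10$ might be enough for its validity.

The dipole theory was developed in [2–4]. Non-dipole suppression in the limit $x\to0$ was predicted by Shul'ga and Tyutyunnik [5]. Jentschura, Kotkin and Serbo [6] calculated that limit for arbitrary $\eta$ and beam offset. Bondarenco [7] found the term linear in $x$ and showed that it has no non-dipole correction. Telnov [8] discussed the failure of synchrotron formulae for short crossings. I have not found in this literature a bound on the non-dipole correction at finite photon energy. Such a bound is the main result below.

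## 2. Distinctions of the exact spectrum from the dipole one

We keep the model of [1, 6]: classical small-angle radiation, rigid bunches, a positron density that factorizes into transverse and longitudinal parts, and a constant $\boldsymbol\varrho$ during the crossing. **No expansion in $\eta$ is made**, and "exact" is meant in this sense.

With time $t$ in units of $\sigma_z/2c$, the transverse momentum gained by the electron is $m_ec\,a(t)$, where

$$
a(t)=2\xi\,G(t),\qquad G(t)=\int_{-\infty}^t\lambda(t')\,dt' . \tag{5}
$$

The profile $\lambda\ge0$ has unit integral and is otherwise arbitrary. For a Gaussian bunch $\lambda=e^{-t^2/2}/\sqrt{2\pi}$. The transverse distributions and the offset are also arbitrary.

Write the exact spectrum as $dN_\gamma=N_0\Psi(x)\,dE_\gamma/E_\gamma$, and denote the weighted average by $\overline X=\langle\xi^2X\rangle/\langle\xi^2\rangle$. The known soft limit [5, 6] is

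$$
\Psi(0)=1-\Delta_0,\qquad \Delta_0=1-\frac{3\langle F(\xi)\rangle}{4\langle\xi^2\rangle},\qquad
F(\xi)=\frac{2\xi^2+1}{\xi\sqrt{1+\xi^2}}\operatorname{arsinh}\xi-1 . \tag{6}
$$

**The main result** is that there is a *nonnegative* measure $\nu$ such that

$$
\Phi(x)-\Psi(x)=\int_0^\infty\cos(x\zeta)\,d\nu(\zeta). \tag{7}
$$

Its total mass is $\Delta_0$, as one sees by putting $x=0$. Hence, for every $\eta$,

$$
\boxed{\ \max_{x\ge0}\,|\Psi(x)-\Phi(x)|=\Delta_0\ } \tag{8}
$$

The maximum is attained at $x=0$, so no smaller energy-independent bound is possible.

If $\int|t|\lambda\,dt<\infty$, the first moment of $\nu$ also has a closed form:

$$
L=\int\zeta\,d\nu=3\,\overline{F(\xi)}\int G(1-G)\,dt . \tag{9}
$$

For a Gaussian bunch $L=3\overline F/\sqrt\pi\le4\overline{\xi^2}/\sqrt\pi$. Since $0\le1-\cos z\le\min(2,|z|)$, Eq. (7) gives

$$
\Phi(x)-\Delta_0\ \le\ \Psi(x)\ \le\ \Phi(x)-\Delta_0+\min(2\Delta_0,\ Lx). \tag{10}
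$$

Equation (7) is proved in Secs. 3 and 4, and Eq. (9) in Sec. 5. Section 6 treats the hard tail, where an absolute bound says little. Applications follow in Secs. 7 and 8.

## 3. Two-time description of CBS

Let $\boldsymbol\theta$ be the photon emission angle in units of $1/\gamma_e$. For each electron, direct the $\theta_x$ axis, with unit vector $\mathbf i$, along its deflection. Define

$$
\mathbf J(\boldsymbol\theta)=\frac{\boldsymbol\theta}{1+\theta^2},\qquad
\mathbf v(\boldsymbol\theta)=\frac{\partial\mathbf J}{\partial\theta_x}=\frac{(1+\theta_y^2-\theta_x^2,\ -2\theta_x\theta_y)}{(1+\theta^2)^2},
$$

$$
\varphi(t)=\int_0^t\left(1+|\boldsymbol\theta-a(t')\mathbf i|^2\right)dt' .
$$

The classical radiation formula (see [7, 9]) gives, for one electron,

$$
dN_\gamma=\frac{\alpha}{\pi^2}\frac{dE_\gamma}{E_\gamma}\int d^2\theta\left|\int dt\;e^{ix\varphi}\,\frac{d}{dt}\mathbf J(\boldsymbol\theta-a\mathbf i)\right|^2 .
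$$

Using (5), we obtain

$$
\Psi(x)=\frac3{2\pi}\,\overline{\int|\mathbf M|^2d^2\theta},\qquad
\mathbf M=\int\lambda(t)\,\mathbf v(\boldsymbol\theta-a\mathbf i)\,e^{ix\varphi}\,dt . \tag{11}
$$

We write $|\mathbf M|^2$ as a double time integral, as is usual [7, 9]. All the integrals converge absolutely because $|\mathbf v|\le1/(1+\theta^2)$.

For $t_1<t_2$ put $\tau=t_2-t_1$. Let $a_0$ and $V$ be the time average and the variance of $a(t)$ on this interval, and set

$$
p_1=a_0-a(t_1),\qquad p_2=a(t_2)-a_0,\qquad n=p_1p_2,\qquad\delta=p_1+p_2 .
$$

Since $a(t)$ is monotone, $p_1,p_2\ge0$ and

$$
n-V=\frac1\tau\int_{t_1}^{t_2}\big(a(t_2)-a(t)\big)\big(a(t)-a(t_1)\big)\,dt\ \ge0 . \tag{12}
$$

This is the Bhatia–Davis bound on a variance.

Move the origin of $\boldsymbol\theta$ to $a_0\mathbf i$ and put $s=\theta^2$, $D=1+s$. Then $\varphi(t_2)-\varphi(t_1)=\tau(D+V)$, and

$$
\Psi(x)=3\,\overline{\iint_{t_1<t_2}dt_1dt_2\,\lambda(t_1)\lambda(t_2)\int_1^\infty P(D)\cos\big(x\tau(D+V)\big)\,dD}, \tag{13}
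$$

$$
P(D)=[\mathbf v_1\cdot\mathbf v_2],\qquad \mathbf v_1=\mathbf v(\boldsymbol\theta+p_1\mathbf i),\qquad \mathbf v_2=\mathbf v(\boldsymbol\theta-p_2\mathbf i).
$$

From here on, square brackets in formulae denote the average over the azimuth of $\boldsymbol\theta$. At $p_1=p_2=V=0$ we have $P=f$, and (13) becomes (3).

The key step, proved in the next section, is the inequality

$$
P(D)\le f(D+p_1p_2)\qquad\text{for all }D\ge1,\ \ p_1,p_2\ge0 . \tag{14}
$$

The function $f$ is positive and decreasing, since $f'=-2(D^2-3D+4)/D^5$. By (12) and (14), $P(D)\le f(D+V)$. Thus

$$
g(u)=f(u)-P(u-V)\,\Theta(u-1-V)\ \ge0\qquad(u\ge1),
$$

where $\Theta$ is the step function. Subtracting (13) from its dipole version gives

$$
\Phi(x)-\Psi(x)=3\,\overline{\iint_{t_1<t_2}dt_1dt_2\,\lambda(t_1)\lambda(t_2)\int_1^\infty g(u)\cos(x\tau u)\,du}. \tag{15}
$$

Every weight here is nonnegative, so this is (7) with $\zeta=\tau u$.

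## 4. Inequality for the azimuthal average

By continuity it suffices to prove (14) for $p_1,p_2,s>0$. Put

$$
Y=D+n,\qquad A_i=D+p_i^2,\qquad D_1=A_1+2p_1\theta_x,\qquad D_2=A_2-2p_2\theta_x,
$$

$$
Q_i^2=A_i^2-4p_i^2s=(D-p_i^2)^2+4p_i^2=1+2(s+p_i^2)+(s-p_i^2)^2 .
$$

In particular, $1\le Q_i\le A_i$. We need the elementary averages

$$
\Big[\frac1{D_i}\Big]=\frac1{Q_i},\qquad
\Big[\frac{\theta_x}{D_i}\Big]=\frac{(-1)^i\,2p_is}{Q_i(A_i+Q_i)},\qquad
\Big[\frac{\theta_y^2}{D_i}\Big]=Q_i\Big[\frac{\theta_y^2}{D_i^2}\Big]=\frac{A_i-Q_i}{4p_i^2}. \tag{16}
$$

**An exact expression for $P$.** With $w=2\theta_x+p_1-p_2$, direct multiplication gives

$$
\mathbf v_1\cdot\mathbf v_2=\frac1{D_1D_2}-\frac{w^2+\delta^2+2\delta^2\theta_y^2}{(D_1D_2)^2}. \tag{17}
$$

Note that $D_1-D_2=\delta w$ and $p_2D_1+p_1D_2=\delta Y$. Introduce

$$
Z=\frac{p_1}{D_1}+\frac{p_2}{D_2}=\frac{\delta Y}{D_1D_2},\qquad
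W=\frac{p_1}{D_1}-\frac{p_2}{D_2},\qquad
K=\frac{Y^2}{\delta^2}\Big[\Big(\frac1{D_1}-\frac1{D_2}\Big)^2\Big].
$$

Since $Z^2=W^2+4nZ/(\delta Y)$, Eq. (17) gives

$$
Y^2P=\frac{Y^2-4n}{\delta Y}[Z]-2[\theta_y^2Z^2]-[W^2]-K . \tag{18}
$$

Let $j$ denote the index other than $i$. Use $Z^2=\sum_ip_i^2/D_i^2+2nZ/(\delta Y)$, the averages (16), and $\sum_ip_jA_i=\delta Y$. They give

$$
2[\theta_y^2Z^2]=\sum_i\Big(\frac{A_i}{2Q_i}-\frac{p_jQ_i}{\delta Y}\Big).
$$

We also have $p_i(Y^2-4n)+p_jQ_i^2=\delta(D^2+np_i^2)$. The first two terms of (18) therefore add up to

$$
\sum_i\frac{2D^2+2np_i^2-YA_i}{2YQ_i}=\frac{D-n}{2Y}\sum_i\frac{D-p_i^2}{Q_i}.
$$

Define

$$
\mu_i=\frac12\Big(1-\frac{D-p_i^2}{Q_i}\Big),\qquad h_i=\frac{p_i}{Q_i}.
$$

Then $0\le\mu_i\le1$ and $h_i^2=\mu_i(1-\mu_i)$. Since $Y^2f(Y)=1-2(s+n)/Y^2$, we arrive at

$$
\mathcal F\equiv Y^2\big(f(Y)-P\big)=\frac{2n(s+n)-2s}{Y^2}+\frac{D-n}{Y}(\mu_1+\mu_2)+[W^2]+K . \tag{19}
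$$

It remains to show that $\mathcal F\ge0$.

**Bounds on the last three terms.** Put $\beta=4s/Y^2$. Since $Y^2\ge D^2\ge4s$, we have $0<\beta\le1$.

*(i)* We have $(D-n)/Y-\beta=(D^2-4s-n^2)/Y^2\ge-n^2/Y^2$ and $0\le\mu_1+\mu_2\le2$. Hence

$$
\frac{D-n}{Y}(\mu_1+\mu_2)\ge\beta(\mu_1+\mu_2)-\frac{2n^2}{Y^2}.
$$

*(ii)* By the Cauchy–Schwarz inequality, $[W^2]\ge[W]^2=(h_1-h_2)^2\ge\beta(h_1-h_2)^2$.

*(iii)* Apply the same inequality to $\theta_x$ and $1/D_1-1/D_2$. With $[\theta_x^2]=s/2$ and (16), it gives

$$
K\ge2sY^2\Big(\sum_i\frac{p_i}{\delta}\,\frac{2}{Q_i(A_i+Q_i)}\Big)^2 .
$$

Put $X_i=D-p_i^2$. Then $A_i+X_i=2D$ and $X_i\le Q_i\le A_i$, so

$$
Q_i(1-\mu_i)=\frac{Q_i+X_i}2\le D,\qquad
\frac{A_i+Q_i}{2}(1-\mu_i)=D-\frac{(Q_i-X_i)(A_i-Q_i)}{4Q_i}\le D .
$$

Multiplying these two bounds gives $2/\big(Q_i(A_i+Q_i)\big)\ge(1-\mu_i)^2/D^2$. Let

$$
S=\sum_i\frac{p_i}\delta(1-\mu_i)^2=1-\sum_i\frac{p_i}\delta(\mu_i+h_i^2).
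$$

Using $Y\ge D$ and $S^2\ge2S-1$, we get $K\ge\beta S^2/2\ge\beta(S-1/2)$.

**Collecting the terms.** Insert (i)–(iii) into (19), and then use $\mu_i\ge h_i^2$:

$$
\frac{\mathcal F}{\beta}\ \ge\ \frac n2-2h_1h_2+\sum_i\frac{p_j}\delta(\mu_i+h_i^2)
\ \ge\ 2n\Big(\frac14-\frac1{Q_1Q_2}+\sum_i\frac{p_i}{\delta\,Q_i^2}\Big).
$$

Let $\varepsilon=\min_i(1/Q_i)$. The last sum is at least $\varepsilon^2$. Also $1/(Q_1Q_2)\le\varepsilon$, because $Q_i\ge1$. Therefore

$$
\mathcal F\ge2n\beta\,(\varepsilon-\tfrac12)^2\ge0 .
$$

This proves (14), and with it (7) and (8).

## 5. Size of the non-dipole correction

**The mass $\Delta_0$.** The soft function has the representation

$$
F(\xi)=\xi^2\int_0^1\frac{(1+y^2)\,dy}{1+\xi^2(1-y^2)}\ \le\ \frac43\xi^2 .
$$

Thus $\Delta_0$ is the mean of $z/(1+z)$, where $z=\xi^2(1-y^2)$. The mean is taken with the weight $\frac34(1+y^2)\,dy$ and the bar average. The first two moments of $z$ are $m=\frac35\overline{\xi^2}$ and $\frac{16}{35}\overline{\xi^4}$.

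Let $\xi_m$ be the largest value of $\xi$. The Cauchy–Schwarz and Jensen inequalities give, respectively, the lower and upper bounds in

$$
\frac{m}{1+\frac{16}{21}\xi_m^2}\ \le\ \Delta_0\ \le\ \frac m{1+m},\qquad m=\frac35\,\frac{\langle\xi^4\rangle}{\langle\xi^2\rangle}. \tag{20}
$$

By (8), this $m$ is the small parameter of the dipole theory for the whole spectrum.

**The first moment $L$.** Put $H(\delta)=F(\delta/2)$ and $\partial_i=\partial/\partial p_i$. We have

$$
\mathbf J(\boldsymbol\theta+p_1\mathbf i)\cdot\mathbf J(\boldsymbol\theta-p_2\mathbf i)=\frac1{2D_1}+\frac1{2D_2}-\frac{1+\delta^2/2}{D_1D_2},
$$

and therefore $P=\partial_1\partial_2\big\{(1+\delta^2/2)[1/(D_1D_2)]\big\}$. A Feynman parameter gives

$$
\int_1^\infty\Big[\frac1{D_1D_2}\Big]dD=\int_0^1\frac{dy}{1+y(1-y)\delta^2}=\frac{1+H}{1+\delta^2/2}.
$$

Hence $\int_1^\infty P\,dD=H''$.

Next use $D/(D_1D_2)=Z/\delta-n/(D_1D_2)$ and $\int_1^\Lambda dD/Q_i=\ln\Lambda+O(1/\Lambda)$. The remainders are analytic in $p_i$ and may be differentiated. We find

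$$
\int_1^\Lambda DP\,dD=\ln\Lambda-\partial_1\partial_2\{n(1+H)\}+O(1/\Lambda).
$$

The corresponding integral of $Df$ is $\ln\Lambda-1+O(1/\Lambda)$. The logarithms cancel in the difference, leaving

$$
\int_1^\infty u\,g(u)\,du=H+\delta H'+(n-V)H'' .
$$

Multiply this by $\tau$ and use (12). The result is

$$
\int_{t_1}^{t_2}dt\;\frac{\partial^2}{\partial q_1\partial q_2}\{q_1q_2H(q_1+q_2)\},\qquad q_1=a(t)-a(t_1),\quad q_2=a(t_2)-a(t).
$$

At fixed $t$ we have $\lambda(t_1)\lambda(t_2)\,dt_1dt_2=dq_1dq_2/(4\xi^2)$, with $0\le q_1\le2\xi G$ and $0\le q_2\le2\xi(1-G)$. The integral over this rectangle is $G(1-G)F(\xi)$. Inserting it into the measure defined by (15) proves (9).

Because $L$ is finite, $\Phi-\Psi=\Delta_0+o(x)$ as $x\to0$. This agrees with the result of [7] that the slope has no non-dipole correction.

## 6. Hard part of the spectrum

In this section both bunches are Gaussian. The dipole spectrum then falls as $e^{-x^2}/x^2$. The exact one obeys, for every $\eta>0$,

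$$
\limsup_{x\to\infty}\frac{\ln\Psi(x)}x=-\kappa,\qquad
\kappa=2\sqrt2\int_0^{y_m}\big(1-\xi_m^2\operatorname{erfi}^2y\big)\,dy,\qquad \xi_m\operatorname{erfi}y_m=1 . \tag{21}
$$

The complex point that fixes $\kappa$ is known from the saddle-point calculations of Dinu and Torgrimsson [10] for antisymmetric laser pulses. The argument below proves that it controls the full angular and bunch average.

**Upper bound.** Shift $\boldsymbol\theta$ so that $a=\xi\operatorname{erf}(t/\sqrt2)$. Put $b=a-\theta_x$, so that $\dot\varphi=1+\theta_y^2+b^2$.

For $t=t_0+i\sqrt2\,y$, integration of the Gaussian along the vertical segment gives $|\operatorname{Im}b|\le\xi_m\operatorname{erfi}y$. Thus, for $0\le y<y_m$,

$$
\operatorname{Re}\dot\varphi\ \ge\ 1-\xi_m^2\operatorname{erfi}^2y+\theta_y^2+(\operatorname{Re}b)^2>0 .
$$

The integrand of $\mathbf M$ therefore has no pole in this strip, and the contour can be raised to any such $y$. On the new contour

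$$
\operatorname{Im}\varphi\ge\frac{k(y)}2,\qquad k(y)=2\sqrt2\int_0^y\big(1-\xi_m^2\operatorname{erfi}^2y'\big)\,dy',
$$

and $|\mathbf v|\le C_y/\big(1+\theta_y^2+(\operatorname{Re}b)^2\big)$. The last bound is square integrable in $\boldsymbol\theta$, uniformly in $t_0$ and $\boldsymbol\varrho$. Minkowski's inequality gives $\Psi(x)\le C'_ye^{-k(y)x}$, and $k(y)\to\kappa$ as $y\to y_m$.

**No faster decay is possible.** Suppose that $\Psi\le Ce^{-kx}$ with $k>\kappa$, and choose $\kappa<k'<k$. Then $\int_0^\infty e^{k'x}|\mathbf M|^2dx$ is finite for almost all $(\boldsymbol\varrho,\boldsymbol\theta)$.

Now $\mathbf M$ is the Fourier transform in $\varphi$ of the real function $\lambda\mathbf v/\dot\varphi$. By the Paley–Wiener theorem, this function continues analytically to $|\operatorname{Im}\varphi|<k'/2$.

At $\xi=\xi_m$ and $\boldsymbol\theta=0$, the first zero of $\dot\varphi$ on the positive imaginary axis is simple and lies at $t=i\sqrt2\,y_m$. Up to that point $0\le\operatorname{Im}\varphi\le\kappa/2$. For an open set of nearby $(\boldsymbol\varrho,\boldsymbol\theta)$ there is a nearby simple zero $t_*$. The vertical segment from the real axis to $t_*$ contains no other zero, and $\varphi$ maps it into the strip $|\operatorname{Im}\varphi|<k'/2$.

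Analytic continuation along this segment would make $\lambda\mathbf v/\dot\varphi$ bounded near $t_*$. But it has a pole there, since the numerator of $v_x$ equals $2(1+\theta_y^2)\ne0$. This contradiction proves (21).

For $\xi_m\gg1$, Eq. (21) gives $\kappa\simeq2\sqrt{2\pi}/(3\xi_m)$, the synchrotron exponent at the peak field. For $\xi_m\to0$ the rate $\kappa$ diverges, as the dipole law requires.

## 7. Application to the bunch length

We use Parseval sum rules of the kind discussed by Artru [11], assuming that $\lambda$ and $\dot\lambda$ are square integrable:

$$
\int_0^\infty|\mathbf M|^2dx=\pi\int\frac{\lambda^2|\mathbf v|^2}{\dot\varphi}\,dt,\qquad
\int_0^\infty x^2|\mathbf M|^2dx=\pi\int\Big|\frac d{dt}\frac{\lambda\mathbf v}{\dot\varphi}\Big|^2\frac{dt}{\dot\varphi}.
$$

At each $t$, shift $\boldsymbol\theta$ by $a\mathbf i$, so that $\dot\varphi=D$. The derivative becomes $\dot\lambda\,\mathbf v/D-2\xi\lambda^2\,\partial_{\theta_x}(\mathbf v/D)$. The cross term is odd in $\theta_x$ and drops out. The remaining angular integrals are

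$$
\int_1^\infty\frac fD\,dD=\frac13,\qquad\int_1^\infty\frac f{D^3}\,dD=\frac{11}{60},
$$

$$
\int_1^\infty\frac{\big[|\partial_{\theta_x}(\mathbf v/D)|^2\big]}{D}\,dD=\int_0^\infty\Big(\frac{22s}{D^7}+\frac{12s(1-s)}{D^8}-\frac{54s^2}{D^9}\Big)ds=\frac7{12}.
$$

The total energy is thus the same as in the dipole theory, as Liénard's formula requires. The energy-weighted mean square is different:

$$
x_{\rm rms}^2=\frac{\int x^2\Psi\,dx}{\int\Psi\,dx}=\frac{11}{20}\frac{\int\dot\lambda^2dt}{\int\lambda^2dt}+7\,\overline{\xi^2}\,\frac{\int\lambda^4dt}{\int\lambda^2dt}. \tag{22}
$$

For a Gaussian bunch, with $E_{\rm rms}=E_cx_{\rm rms}$, we obtain

$$
\sigma_z=\frac{4\gamma_e^2\hbar c}{E_{\rm rms}}\left(\frac{11}{40}+\frac{7\sqrt2}{4\pi}\,\overline{\xi^2}\right)^{1/2}. \tag{23}
$$

This formula has no higher corrections in $\eta$. At fixed beam geometry, $E_{\rm rms}^2$ is exactly linear in $N_p^2$, and the intercept of this line gives $\sigma_z$.

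## 8. BEPC with zero and nonzero impact parameter of bunches

The field of a Gaussian sheet is expressed through the Faddeeva function $\mathrm w(z)=e^{-z^2}\operatorname{erfc}(-iz)$ [12], and $|\mathrm w|\le1$ for $\operatorname{Im}z\ge0$. A Gaussian bunch is a superposition of such sheets, so

$$
\xi_m\le\sqrt{\pi/2}\;r_eN_p/\sigma_x .
$$

For the parameters (4) this gives $\xi_m^2\le0.63$. By (20), $\Delta_0<0.28$ **at any offset and for the actual aspect ratio**.

For sharper numbers we take identical flat bunches with $\eta=0.608$, the approximation used in [1] for $N_0$. Then

$$
\xi^2=\frac\pi2\eta^2\,(U^2+B^2T^2),\qquad \mathrm w(X)=B+iU,\qquad B=e^{-X^2},
$$

where $X=\varrho_x/(\sqrt2\sigma_x)$ and $T=\operatorname{erf}\big(\varrho_y/(\sqrt2\sigma_y)\big)$. For centred beams $T$ is uniformly distributed on $(-1,1)$. For a vertical offset in the range $\sigma_y\ll R_y\ll\sigma_x$ one has $T=1$. In both cases $\xi_m^2=\pi\eta^2/2$.

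The averages over $X$ follow from

$$
\int e^{-kX^2}\operatorname{erfi}^2X\,dX=\frac{2}{\sqrt{\pi k}}\arcsin\frac1{k-1}\quad(k>2),
$$

and from $\int\mathrm w^5dX=0$, which holds by analyticity in the upper half-plane. With $c_0=(2/\pi)\arcsin(1/4)$, they are

$$
\langle B^2\rangle=3\langle U^2\rangle=\frac1{\sqrt3},\qquad
\langle B^4\rangle=\frac1{\sqrt5},\qquad
\langle B^2U^2\rangle=\frac{c_0}{\sqrt5},\qquad
\langle U^4\rangle=\frac{2c_0-1/5}{\sqrt5}.
$$

For centred beams this gives $\overline{\xi^2}=4\sqrt{3/5}\,\arcsin(1/4)\,\eta^2$. Table 1 follows from (9) and (20)–(22).

**Table 1.** Flat Gaussian bunches at $\eta=0.608$.

| | Dipole theory | $R_y=0$ | $\sigma_y\ll R_y\ll\sigma_x$ |
|---|---|---|---|
| $\overline{\xi^2}/\eta^2$ | – | 0.783 | 1.317 |
| $\Delta_0$ | 0 | 0.12–0.15 | 0.20–0.23 |
| Upper bound on $L$ | 0 | 0.66 | 1.10 |
| $x_{\rm rms}$ | 0.524 | 0.709 | 0.812 |
| $\kappa$ | $\infty$ | 1.8 | 1.8 |

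As a check, the soft rate for centred beams comes out between $0.161$ and $0.167$ in units of $\alpha N_e\,dE_\gamma/E_\gamma$. The numerical value in [6] is $0.16$.

For **visible light**, $E_\gamma\le3$ eV, and centred beams, $Lx<0.01$. By (10), $\Psi=\Phi-\Delta_0$ to this accuracy. At $2.4$ eV, where $\Phi=0.975$, the number of photons per collision is

$$
dN_\gamma=(2.3\text{–}2.4)\cdot10^8\,\frac{dE_\gamma}{E_\gamma}, \tag{24}
$$

compared with $2.7\cdot10^8\,dE_\gamma/E_\gamma$ in the dipole theory.

The rise of the soft rate with vertical offset survives, but the ratio of the offset rate to the centred rate is lowered by 6–13%. The value of $E_{\rm rms}$ for centred beams is 1.35 times the dipole one. A bunch length extracted from it with the dipole formula would be 26% too small.

## 9. Discussion

Equation (8) determines the range of validity of the standard CBS spectrum. For centred flat bunches its largest error satisfies

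$$
\frac{0.469\,\eta^2}{1+1.2\,\eta^2}\le\Delta_0\le\frac{0.47\,\eta^2}{1+0.47\,\eta^2}.
$$

It is below 5% for $\eta\le0.33$ and above 20% at $\eta=1$. The condition $\eta\ll10$ is therefore not sufficient, as the soft-limit results of [6] already indicated. What is new is that the soft-limit error is also an upper bound at every other photon energy, for every bunch profile.

Two limitations should be kept in mind.

*(i)* The bound (8) is absolute, in units of $N_0$. It does not control the relative error in the tail, and (21) shows that no uniform relative bound exists. At sufficiently high energy the incoherent bremsstrahlung must also be added.

*(ii)* The proof of (7) uses only that each electron is deflected monotonically in one plane. It does not cover a force that changes direction during the crossing. The numbers in Sec. 8 also neglect bunch deformation and the hourglass effect, as do those of [1]. The vertical disruption parameter for (4) is about $0.4$, so these effects need a separate treatment before a percent-level comparison with data.

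## References

1. Y. B. Ding and V. G. Serbo, *Coherent bremsstrahlung at the BEPC collider*, hep-ph/9805466.
2. M. Bassetti et al., IEEE Trans. Nucl. Sci. **30** (1983) 2182.
3. I. F. Ginzburg, G. L. Kotkin, S. I. Polityko and V. G. Serbo, Yad. Fiz. **55** (1992) 3310.
4. R. Engel, A. Schiller and V. G. Serbo, *The equivalent photon approximation for coherent processes at colliders*, hep-ph/9511262.
5. N. F. Shul'ga and D. N. Tyutyunnik, Pis'ma Zh. Eksp. Teor. Fiz. **78** (2003) 1212.
6. U. D. Jentschura, G. L. Kotkin and V. G. Serbo, *Emission of low-energy photons by electrons at electron-positron and electron-ion colliders with dense bunches*, arXiv:0901.4972.
7. M. V. Bondarenco, *Next-to-leading order correction to the factorization limit of the radiation spectrum*, arXiv:1710.06459.
8. V. I. Telnov, talk WEYGBE3, IPAC 2018, Vancouver.
9. V. N. Baier and V. M. Katkov, *Concept of formation length in radiation theory*, hep-ph/0309211.
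10. V. Dinu and G. Torgrimsson, *Single and double nonlinear Compton scattering*, arXiv:1811.00451.
11. X. Artru, *Classical spectral sum rules and "half-naked" electron effects in radiation from relativistic electrons in external field*, arXiv:2003.03820.
12. M. Bassetti and G. A. Erskine, report CERN-ISR-TH/80-06 (1980).
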